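# Blind interference alignment by telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafar showed that staggered block fading permits interference alignment in five networks whose transmitters lack channel knowledge. The known proofs use four constructions, each with its own verification. We derive all five results from one encoder and one identity: the transmitters send first differences, and each receiver adds its outputs on either side of its channel change. The sums telescope. The proof covers real and complex channels and needs no independence between fading blocks.

## 1. The theorem

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. Stack the inputs of all transmit antennas in slot $t$ into a vector $x(t)$. Receiver $i$ observes

$$y_i(t)=H_i(t)x(t)+z_i(t),$$

where $z_i$ is white Gaussian noise, independent of the fading. Each receiver knows its channel. The transmitters have power $P$ and know when the channel coefficients change. Except in part 1 below, they know none of the values.

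Call a link *odd* if its coefficient changes only after odd-numbered slots, and *even* if it changes only after even-numbered slots. Both kinds have coherence time two, and their blocks are staggered. The fading is *generic*: every finite collection of coefficients, one per link and block, has a joint density. The coefficients need not be independent.

**Theorem (Jafar [1, Theorems 1–5]).** The following degrees of freedom (DoF) are achievable almost surely.

1. **Broadcast channel, one user's channel known.** A two-antenna transmitter serves two single-antenna receivers. The links to receiver 1 are odd and those to receiver 2 are even. If the transmitter knows receiver 1's current channel, the total is $3/2$.
2. **Broadcast channel, neither channel known.** In the same network without that knowledge, the total is $4/3$.
3. **X channel.** The total remains $4/3$ if the two antennas are separate transmitters, each with an independent message for each receiver.
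4. **MIMO interference channel.** Transmitters 1 and 2 have one and three antennas, and their receivers have two and four. At receiver 1, the direct links are odd and the cross links are even. The block boundaries at receiver 2 are arbitrary. The users simultaneously achieve $(1,3/2)$.
5. **$K$-user interference channel.** With single-antenna nodes, odd direct links and even cross links, the total is $K/2$.

As in [1], we establish $d/n$ DoF by dividing time into frames of $n$ slots and sending $d$ data symbols per frame. Almost surely, each symbol must be a linear function of its intended receiver's noiseless outputs. Appendix A supplies the routine passage from this statement to reliable codes, which [1] takes as standard.

## 2. Previous proofs and what is new

Jafar [1] constructs separate precoders for parts 1, 2, 4 and 5, and observes that the precoder for part 2 also proves part 3. In each case he checks that the interference occupies a small subspace and that the desired signal can be separated from it.

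The shortest later treatments I know repeat a symbol and cancel it by subtraction.

- Gou, Wang and Jafar [2, §3.2] observe that in part 2 each receiver can remove the interference by subtracting one output from another.
- Maleki, Jafar and Shamai [3, §2] give short, separate cancellation arguments for parts 1, 2 and 4.
- Ke and Wang [4] generalize the scheme of part 4 to reconfigurable antennas, using orthogonal time-domain precoding and nulling matrices.
- Sun and Jafar [5, §1.1] recount the one-paragraph subtraction proof of part 5.
- Zhou and Zhang [6] treat the two orientations of the three-slot fading pattern and tile time with them.

**The contribution here is a single proof of all five parts.** We place the data in the *partial sums* of the transmitted signal. This has three consequences.

- One encoder and one identity replace the four constructions and their separate received-signal calculations.
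- In the central $4/3$ result, the unwanted data never enter the decoding equations. There is no interference to locate or separate. One sentence covers both receivers and both orientations of the frame.
- The $3/2$ result becomes a shortening of the $4/3$ argument, with the same decoder for user 1.

I have not found this formulation in the literature. The underlying idea, that a repeated signal can be cancelled across a constant link, is Jafar's. Our signals agree with his up to signs, slot order and invertible changes of data variables. For part 5 taken alone, our argument reduces to the known subtraction proof. The simplification is therefore in the proof and not in the signals. Appendix B shows that for the $4/3$ result there is no shorter linear scheme, and no essentially different one of the same length.

## 3. The proof

Divide time into consecutive frames of $n$ slots, starting at slot 1. Within a frame, number the slots $1,\dots,n$. Put the data into vectors $u_1,\dots,u_n$, set $u_0=0$, and transmit

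$$x(t)=u_t-u_{t-1}. \tag{1}$$

This rule acts on each antenna separately.

Suppose a receiver's channel is $H$ in slots $1,\dots,k$ and $H'$ in the rest of the frame. Let $L$ and $R$ be the sums of its noiseless outputs over these two ranges. Both sums telescope:

$$\boxed{\,L=Hu_k,\qquad R=H'(u_n-u_k).\,} \tag{2}$$

It remains to choose the last vector $u_n$ and read off the data.

**Parts 2 and 3.** Take $n=3$ and $u_3=0$. The frame's two interior boundaries are consecutive, so one receiver has $k=1$ and the other has $k=2$. Let $u_k\in\mathbb F^2$ be the data for the receiver whose channel changes at $k$.

By (2), that receiver knows $Hu_k$ and $H'u_k$, which determine $u_k$ because the rows $H,H'$ are linearly independent. This delivers four symbols in three slots. Each antenna uses only its own coordinates, so the antennas may be separate transmitters.

**Part 1.** The preceding decoder needs only $H'u_n=0$, so a transmitter that knows $H'$ can stop one slot earlier. Take $n=2$, give $u_1\in\mathbb F^2$ to receiver 1, and put $u_2=wv$. Here $w$ is receiver 2's symbol, and $v$ is a unit vector annihilated by receiver 1's second-slot channel $H'$.

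Receiver 1 decodes as before. Receiver 2 has a constant channel $G$, so (2) with $k=2$ gives it $(Gv)w$. Since $G,H'$ are linearly independent, $Gv\ne0$. This delivers three symbols in two slots.

**Parts 4 and 5.** Take $n=2$ and $k=1$. Let $u_1$ carry one symbol per transmit antenna, and put $u_2=(w,0,\dots,0)^{\mathsf T}$. In part 4, $w$ is a second symbol of user 1. In part 5, $w=0$.

Consider receiver $i=1$ in part 4, or any receiver $i$ in part 5. Only column $i$ of its channel changes, say from $h$ to $h'$. Writing $a$ for entry $i$ of $u_1$, we obtain from (2)

$$L+R=(h-h')a+h'w.$$

In part 5 this determines $a$, since $h\ne h'$. Thus $K$ symbols arrive in two slots.

In part 4 it determines $a$ and $w$, since $h,h'\in\mathbb F^2$ are linearly independent. Receiver 2 recovers all of $u_1$ from its own $L=Hu_1$, since its $4\times4$ channel is invertible. The users receive two and three symbols in two slots.

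Each nondegeneracy used above says that a nonzero polynomial in finitely many block coefficients does not vanish. By genericity, all these conditions hold almost surely, simultaneously in all of the countably many frames. $\blacksquare$

## 4. Remarks

**Channel knowledge and interleaving.** Part 1 uses receiver 1's current channel in only one slot of each frame, as in [1]. Identity (2) depends only on the fading pattern within a frame, so it also applies to the interleaved supersymbols of [1, §2].

**More users need no further argument.** Suppose there are $K$ single-antenna receivers, and receiver $i$'s channel changes after the slots congruent to $i$ modulo $K$. Take $n=K+1$ and $u_n=0$. Each interior boundary of a frame belongs to exactly one receiver, and the proof of parts 2 and 3 gives $2K/(K+1)$ DoF unchanged. This value is known for antenna switching [2] and for staggered block fading [7].

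**A small correction.** The proof of Theorem 4 in [1] asserts that a certain $4\times4$ signal-and-interference determinant is nonzero whenever $h\ne h'$. That determinant is

$$\det\begin{pmatrix}h&0&C\\0&h'&C\end{pmatrix}=-\det(h\;\;h')\,\det C,$$

where $C$ consists of two columns of the cross channel. It vanishes, for example, when $h'=2h$. The almost-sure theorem is unaffected. Our proof uses the linear independence of $h,h'$ and needs no rank condition on this cross channel.

## Appendix A. From symbols to reliable codes

This step is common to all linear alignment proofs and is included only for completeness. Any statement about rates needs some long-run regularity of the fading, since geometrically decaying gains would give zero capacity. We assume only that the fading law is invariant under a shift by some number $\tau$ of slots. No moment assumption is needed.

Group the slots into periods of length $6\tau$. Each period contains a whole number of frames, with the same assignment of data to receivers. Fix one data position in the period. Applying the decoders of Section 3 to the noisy outputs gives

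$$\hat s_j=s_j+\xi_j$$

in period $j$. The sequence $(\xi_j)$ is stationary and almost surely finite, and it depends on neither the data nor $P$. Over $\mathbb C$, treat real and imaginary parts as two real streams. By (1), the power constraints hold if all real data symbols are bounded by $Q=c\sqrt P$, for a suitable constant $c>0$.

Fix $0<\varepsilon<1/2$. Use the alphabet

$$\{0,\Delta,\dots,(q-1)\Delta\}\subset[0,Q],\qquad \Delta=Q^{\varepsilon},\quad q=\lceil Q^{1-\varepsilon}\rceil.$$

Among words of length $N$, a Hamming ball of radius $2\varepsilon N$ contains at most $2^Nq^{2\varepsilon N}$ words. Gilbert's greedy construction [8] repeatedly selects a word and deletes the ball around it. It gives a code with minimum distance greater than $2\varepsilon N$ and rate at least

$$(1-2\varepsilon)\log_2q-1\;\ge\;(1-2\varepsilon)(1-\varepsilon)\log_2Q-1. \tag{3}$$

We use Birkhoff's ergodic theorem: the averages of a bounded stationary sequence converge almost surely to a shift-invariant random variable with the same mean. For each positive integer $m$, the frequency of the event $|\xi_j|\ge m$ therefore has a limit $p_m$. These limits decrease with $m$, and

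$$\mathbb E\,p_m=\Pr(|\xi_1|\ge m)\longrightarrow0.$$

Hence, almost surely, $p_m<\varepsilon$ for some $m$.

Take $P$ large enough that $\Delta\ge2m$. For all sufficiently large $N$, rounding to the alphabet then makes fewer than $\varepsilon N$ errors, whichever messages were sent. The code corrects these errors.

There are finitely many streams. Thus, almost surely, all messages are decoded correctly for every sufficiently large $P$ and then every sufficiently large $N$. Letting $P\to\infty$ and then $\varepsilon\to0$ in (3) gives a coefficient $1/2$ of $\log_2P$ per real symbol. This is one degree of freedom per symbol of $\mathbb F$.

If the fading is also ergodic under the shift by $\tau$, so is the joint process of fading and white noise. The shift by $6\tau$ then has at most six ergodic components, and each $p_m$ is constant on each component. So $m$ can be chosen nonrandom. The error probability then tends to zero at every sufficiently large fixed $P$, which is achievability in the usual Shannon sense.

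## Appendix B. The three-slot encoder is forced

This appendix is not used in the proof of the theorem. A linear scheme carrying $4/3$ symbols per slot must have frame length divisible by three. At length three it is essentially unique.

**Proposition.** In part 2, consider a frame in which receiver 1 has channels $(h,h',h')$ and receiver 2 has $(g,g,g')$. Let $x(t)=A_ta+B_tb$, where the matrices are fixed and $\dim a+\dim b=4$. Suppose that almost surely receiver 1 can recover $a$, and receiver 2 can recover $b$, from their noiseless outputs. Then, up to invertible linear changes of $a$ and of $b$ and nonzero scalings of the slots,

$$(x(1),x(2),x(3))=(a,\;b-a,\;-b).$$

*Proof.* A receiver that recovers $d$ symbols from three outputs sees interference of rank at most $3-d$. If $d=3$, genericity forces the other user's matrices to vanish, which is impossible. Hence $\dim a=\dim b=2$, and the rows

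$$hB_1,\qquad h'B_2,\qquad h'B_3 \tag{4}$$

span at most a line. This holds for all $h,h'$, because the relevant minors are polynomials that vanish on a set of positive measure.

Receiver 2 needs at least two of the $B_t$ to be nonzero. If $B_1\ne0$, varying $h$ and $h'$ separately in (4) shows that all rows of all the $B_t$ lie on one line. Then $b$ cannot be recovered. Therefore $B_1=0$, and $B_2,B_3$ are nonzero.

If both had rank one, recovery of $b$ would require distinct row spaces, contradicting (4) for generic $h'$. So one of them is invertible. A matrix for which every nonzero vector is an eigenvector is scalar. Thus (4) makes the other a nonzero scalar multiple of the invertible one.

By symmetry, $A_3=0$, and $A_1,A_2$ are proportional and invertible. After changing data variables, the signal is $(a,\alpha a+b,\beta b)$ with $\alpha\beta\ne0$. Multiply slot 1 by $-\alpha$ and slot 3 by $-1/\beta$, and rename $-\alpha a$ as $a$. $\blacksquare$

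## References

[1] S. A. Jafar, *Exploiting channel correlations – Simple interference alignment schemes with no CSIT*, arXiv:0910.0555, 2009. See also *Blind interference alignment*, IEEE J. Sel. Topics Signal Process. 6(3) (2012), 216–227. Numbering refers to the arXiv paper.

[2] T. Gou, C. Wang and S. A. Jafar, *Aiming perfectly in the dark – Blind interference alignment through staggered antenna switching*, IEEE Trans. Signal Process. 59 (2011); arXiv:1002.2720. Section numbering refers to the arXiv paper.

[3] H. Maleki, S. A. Jafar and S. Shamai, *Retrospective interference alignment*, arXiv:1009.3593, 2010.

[4] L. Ke and Z. Wang, *Degrees of freedom regions of two-user MIMO Z and full interference channels: The benefit of reconfigurable antennas*, arXiv:1011.2196, 2010.

[5] H. Sun and S. A. Jafar, *Blind interference alignment for private information retrieval*, arXiv:1601.07885, 2016.

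[6] Q. F. Zhou and Q. T. Zhang, *On the blind interference alignment over homogeneous block fading channels*, arXiv:1204.3716, 2012.

[7] Q. F. Zhou, Q. T. Zhang and F. C. M. Lau, *Diophantine approach to blind interference alignment of homogeneous K-user 2×1 MISO broadcast channels*, arXiv:1209.3137, 2012.

[8] E. N. Gilbert, *A comparison of signalling alphabets*, Bell Syst. Tech. J. 31 (1952), 504–522.
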